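\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools,enumitem}
\setlist[enumerate,1]{label=(\arabic*)}
\setlist[itemize,1]{label=--}
\theoremstyle{definition}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{observation}{Observation}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbf{R}}
\newcommand{\ER}{\exists\R}
\newcommand{\one}{\mathbf{1}}
\newcommand{\va}{\mathbf{a}}
\newcommand{\ve}{\mathbf{e}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\osc}{osc}

\title{\scshape Maxmin expected utility\\is hard to test}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
I ask which finite sets of portfolio choices are consistent with risk-averse maxmin expected utility. With two states, a known axiom on products of prices gives the answer; with more, the question has been open. I show that from three states on, deciding consistency is complete for the existential theory of the reals, even if the agent is known to hold two specified priors. Every integer polynomial inequality occurs as a testable restriction on prices, so no axiom of the two-state kind exists. Testing stays NP-hard if prices may be mismeasured by a small fixed percentage. For variational preferences, exact testing is complete for the same class already with two states.
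\end{abstract}

\section{Introduction}

The maxmin model of Gilboa and Schmeidler (1989) is the leading account of ambiguity aversion. An agent holds a set $P$ of priors over finitely many states, and values a bundle $x$ of state-contingent money at
\[
\min_{\pi\in P}\sum_{s\in S}\pi_s u(x_s),
\]
where $u$ is strictly increasing and concave. Suppose that we see which bundle she buys at each of finitely many price vectors. Which such data can the model explain?

When $P$ is a single prior, Echenique and Saito (2015) answer this question with an axiom: certain products of price ratios, selected by the ordering of the observed quantities, must not exceed one. Chambers, Echenique and Saito (2016) find an axiom of the same form for the maxmin model with two states. Their results for more states require risk neutrality. In his survey, Echenique (2020, section 4.3) calls the restriction to two states `a very big limitation', and asks for more general results.

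In this paper, I show that the limitation cannot be removed. For any number of states, the first-order conditions give an exact test, in the form of a system of polynomial inequalities. My main result is that with three or more states, this test is as hard as solving an \emph{arbitrary} system of polynomial inequalities: it is complete for the class $\ER$, which contains NP (Proposition~\ref{p:complete}). The difficulty does not come from the search for $P$. There are two specific priors such that hardness holds when the agent is known to use exactly these. It also holds for every theory lying between that one and the variational theory of Maccheroni, Marinacci and Rustichini (2006).

My second result needs no conjecture from complexity theory. Given any integer polynomial $F$, I build a dataset with some prices left as parameters, which the maxmin model explains exactly when the parameters satisfy $F\geq0$ (Proposition~\ref{p:universal}). It follows that no family of restrictions on products of prices characterises the model, however the family is selected (Corollary~\ref{c:noaxiom}).

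I then show that hardness survives measurement error. For some constant $\eps>0$, it is NP-hard to tell data that fit the model exactly from data that still fail after every price is adjusted by a factor of up to $1+\eps$ (Proposition~\ref{p:noise}). Lastly, for variational preferences the threshold is lower: exact testing is $\ER$-complete with two states (Proposition~\ref{p:two}).

The mechanism is as follows. At a bundle where two priors tie for worst, the tie is a linear equation in the \emph{levels} of $u$. The prior that supports the choice lies on the line joining the two, and this is a linear equation in the \emph{reciprocals of the slopes} of $u$. Other observations can force $u$ to be piecewise linear, so that levels are sums of slopes. The data can therefore both add and invert unknown numbers, and these two operations generate all of arithmetic.

\subsection{Related literature}

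Tests built from first-order conditions go back to Afriat (1967) and, for expected utility, to Varian (1983) and Green and Srivastava (1986). Kubler, Selden and Wei (2014) give an axiom for objective expected utility. The closest earlier work is that of Echenique and Saito (2015) and Chambers, Echenique and Saito (2016), whose axioms for risk-averse agents rest on the first-order conditions being linear in logarithms. The latter paper also characterises risk-neutral maxmin and variational choice, using the fact that prices then reveal priors. I use that fact in Lemma~\ref{l:calibration}.

Polisson, Quah and Renou (2020) develop a general testing method which replaces budgets with finite grids. Demuynck and Staner (2024) give a test, efficient when states are few, for ambiguity-averse Choquet expected utility, a special case of the maxmin model. Dembo, Kariv, Polisson and Quah (2026) test a kinked multiple-prior specification in a three-state experiment where one probability is known. In the specifications of these last two papers, utility has its ambiguity-induced kinks where two states pay the same amount. In the general maxmin model, the location of the kinks depends on the unknown $u$. My results show that this difference is decisive.

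NP-hardness is known for other revealed-preference problems, including weak separability (Echenique, 2014; Cherchye, Demuynck, De Rock and Hjertstrand, 2015) and probabilistic sophistication on pairwise comparisons with a growing state space (Egozcue, 2026). I know of no earlier hardness result for the risk-averse maxmin or variational models.

My reductions start from a problem introduced by Abrahamsen, Adamaszek and Miltzow (2022). The principle that addition and one curved constraint suffice for $\ER$-hardness is developed by Miltzow and Schmiermann (2024). Proposition~\ref{p:universal} is a universality theorem in the tradition of Mn\"ev (1988).

\subsection{Roadmap}

Section~\ref{s:setting} sets out the models and the data, and section~\ref{s:test} gives the exact test. In section~\ref{s:content}, I encode systems of equations as datasets. Section~\ref{s:limits} draws the consequences for algorithms, for axioms and for approximate tests. Section~\ref{s:two} treats variational preferences with two states.

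\section{Setting}\label{s:setting}

There is a finite set $S=\{1,\dots,|S|\}$ of states. A \emph{bundle} is a vector $x\in\R^S_+$, and a \emph{prior} is an element of the simplex $\Delta(S)$.

\subsection{Definitions and conventions}

A \emph{utility index} is a continuous, concave and strictly increasing function $u:\R_+\to\R$. Its set of supergradients at $t$ is $\partial u(t)$; for $t>0$, this is a non-empty set of strictly positive numbers. I write $u(x)$ for the vector $(u(x_s))_{s\in S}$, $\one$ for the vector of ones, and $\osc f\coloneqq\max_s f_s-\min_s f_s$ for $f\in\R^S$.

The class $\ER$ consists of the decision problems that reduce in polynomial time to deciding whether a finite system of polynomial equations and inequalities with integer coefficients has a real solution. In statements about computation, inputs are rational numbers written in binary.

\subsection{The maxmin and variational models}

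A \emph{cost} is a convex and lower semi-continuous function $c:\Delta(S)\to[0,\infty]$ with minimum zero. A \emph{variational model} is a pair $(c,u)$ consisting of a cost and a utility index. It values the bundle $x$ at $U(x)\coloneqq I_c(u(x))$, where
\[
I_c(f)\coloneqq\min_{\pi\in\Delta(S)}\,[c(\pi)+\pi\cdot f]\qquad\text{for } f\in\R^S .
\]
The model is \emph{maxmin} if $c$ is zero on a closed convex set $P$ and infinite elsewhere. It is \emph{full-support maxmin} if, in addition, all members of $P$ are strictly positive.

A prior is \emph{active} at $f$ if it attains the minimum. The function $I_c$ is concave, it satisfies $I_c(f+t\one)=I_c(f)+t$, and each prior active at $f$ is a supergradient of $I_c$ at $f$. Adding a constant to $u$, or multiplying $c$ and $u$ by the same positive number, changes neither choices nor the priors active at $u(x)$.

\begin{example}[the two-prior models]\label{ex:two}
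Let $|S|=3$, and define
\[
\alpha\coloneqq\tfrac1{20}(11,8,1),\quad \beta\coloneqq\tfrac1{20}(13,4,3),\quad \va\coloneqq(-1,1,3),\quad \ve\coloneqq(1,-2,1).
\]
Then $\beta-\alpha=\ve/10$ and $\alpha\cdot\va=\beta\cdot\va=0$. A \emph{two-prior model} is a maxmin model in which $P$ is the segment $[\alpha,\beta]$, so that $I_c$ is
\[
J(f)\coloneqq\min\{\alpha\cdot f,\ \beta\cdot f\}.
\]
Only $u$ is left free. The priors active at $f$, which I call \emph{$J$-active}, are exactly the supergradients of $J$ at $f$. They are $\alpha$ alone if $\ve\cdot f>0$, $\beta$ alone if $\ve\cdot f<0$, and all of $[\alpha,\beta]$ if $\ve\cdot f=0$.

The priors orthogonal to $\va$ have the form $(\frac12+t,\frac12-2t,t)$, with $t=\frac1{20}$ at $\alpha$ and $t=\frac3{20}$ at $\beta$. So the midpoint of the segment is $\frac1{10}(6,3,1)$, and for any prior $\pi$,
\begin{equation}\label{e:segment}
\pi\in[\alpha,\beta]\quad\Longleftrightarrow\quad \va\cdot\pi=0\ \text{ and }\ \tfrac4{13}\leq\pi_2/\pi_1\leq\tfrac8{11}.
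\end{equation}
When $|S|>3$, the two-prior models are defined by dividing the third coordinates of $\alpha$ and $\beta$ equally among states $3,\dots,|S|$.
\end{example}

\subsection{Data: choices from budgets}

An \emph{observation} is a pair $(x,p)$ of a bundle $x\neq0$ and prices $p\in\R^S_{++}$. A \emph{dataset} is a finite list $(x^k,p^k)_{k=1}^K$ of observations. A model \emph{rationalises} $(x,p)$ if $x$ maximises $U$ on the budget $\{x'\in\R^S_+:p\cdot x'\leq p\cdot x\}$, and it rationalises a dataset if it rationalises each observation. A \emph{theory} is a set of variational models. To \emph{test} a theory is to decide whether one of its members rationalises a given dataset.

\section{An exact test}\label{s:test}

The two lemmata in this section are routine adaptations of Afriat's method.

\begin{lemma}\label{l:foc}
A model $(c,u)$ rationalises $(x,p)$ if and only if there are a prior $\pi$ active at $u(x)$ and a $\lambda>0$ such that, for each $s$, $x_s$ maximises $t\mapsto\pi_su(t)-\lambda p_st$ on $\R_+$. When $x$ is strictly positive, this last requirement says that
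\begin{equation}\label{e:foc}
\pi_sv_s=\lambda p_s\quad\text{for some } v_s\in\partial u(x_s),\quad\text{for each } s\in S.
\end{equation}
\end{lemma}

\begin{proof}
Given such $\pi$ and $\lambda$, every $x'$ in the budget $B$ satisfies
\[
U(x')\leq c(\pi)+\pi\cdot u(x')\leq c(\pi)+\pi\cdot u(x)+\lambda p\cdot(x'-x)\leq U(x).
\]
Conversely, let $x$ be optimal. The minimax theorem (Sion, 1958), applied on $B\times\{c<\infty\}$, gives $U(x)=\inf_\pi[c(\pi)+\max_{x'\in B}\pi\cdot u(x')]$. By lower semi-continuity, some $\pi$ attains the infimum. Since $c(\pi)+\pi\cdot u(x)\geq U(x)$, this $\pi$ is active at $u(x)$, and $x$ maximises $\pi\cdot u(\cdot)$ on $B$. Slater's condition holds as $p\cdot x>0$, so there is a Lagrange multiplier $\lambda\geq0$. It is non-zero because $u$ is strictly increasing. Finally, if $x_s>0$ maximises $\pi_su(t)-\lambda p_st$, then $\pi_s>0$ and $\lambda p_s/\pi_s\in\partial u(x_s)$, and conversely.
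\end{proof}

Given a dataset, let $T$ consist of $0$, all the quantities $x^k_s$, and $1+\max_{k,s}x^k_s$.

\begin{lemma}\label{l:afriat}
A dataset is rationalised by a variational model if and only if there are numbers $(u(t))_{t\in T}$, priors $\pi^k$, and numbers $\lambda^k>0$ and $c^k$, such that the slopes of $u$ between consecutive points of $T$ are strictly positive and weakly decreasing, and
\begin{align}
\pi^k_s\,[u(t)-u(x^k_s)]&\leq\lambda^kp^k_s\,(t-x^k_s)&&\text{for all $k$, $s$ and $t\in T$},\label{e:a1}\\
c^k+\pi^k\cdot u(x^k)&\leq c^l+\pi^l\cdot u(x^k)&&\text{for all $k$ and $l$}.\label{e:a2}
\end{align}
The same is true for maxmin models if we require all $c^k=0$, and for full-support maxmin models if we also require each $\pi^k$ to be strictly positive. For two-prior models, replace \eqref{e:a2} by the requirement that $\pi^k$ be $J$-active at $u(x^k)$.
\end{lemma}

\begin{proof}
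Necessity follows from Lemma~\ref{l:foc}, with $c^k\coloneqq c(\pi^k)$. For sufficiency, interpolate $u$ linearly and extend its last piece. By \eqref{e:a1}, the concave function $t\mapsto\pi^k_su(t)-\lambda^kp^k_st$ is maximised on $[0,\max T]$ at $x^k_s<\max T$. So it is maximised there on $\R_+$. In the two-prior case, Lemma~\ref{l:foc} now applies. Otherwise, shift the $c^k$ so that the smallest is zero, and let $c(\pi)$ be the least value of $\sum_l\theta_lc^l$ over convex weights $\theta$ with $\sum_l\theta_l\pi^l=\pi$ (or $\infty$ if there are none). This is a cost of the required type, and $I_c(f)=\min_l[c^l+\pi^l\cdot f]$. By \eqref{e:a2}, $\pi^k$ is active at $u(x^k)$, and Lemma~\ref{l:foc} applies again.
\end{proof}

Testing any of these four theories therefore belongs to $\ER$. One might hope to eliminate the unknowns and reach a simple axiom, as can be done for expected utility. The next two sections show why this fails.

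\section{Empirical content with three or more states}\label{s:content}

In this section, I turn a system of equations into a dataset that can be rationalised exactly when the system has a solution. There are three ingredients: a convenient class of equations, a way of storing numbers in a utility index, and eight observations that pin down the agent's priors.

\subsection{Inversion systems}

\begin{definition}
An \emph{inversion system} is a finite list of equations in finitely many variables, each of one of the forms
\[
z=q,\qquad z+z'=z''+z''',\qquad zz'=1,
\]
where $q\in[\frac12,2]$ is a number and the variables need not be distinct. I call these \emph{constant}, \emph{sum} and \emph{inversion} equations. A \emph{solution} must give every variable a value in $[\frac12,2]$.
\end{definition}

A number written in a sum equation stands for a variable fixed by a constant equation.

\begin{lemma}\label{l:inv}
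Deciding whether an inversion system has a solution is $\ER$-hard.
\end{lemma}

\begin{proof}
Abrahamsen, Adamaszek and Miltzow (2022) prove that it is $\ER$-complete to decide whether a system of equations of the forms $z=1$, $z+z'=z''$ and $zz'=1$ has a solution with all variables in $[\frac12,2]$. (They call this problem ETR-INV.) Replace each equation $z+z'=z''$ by $z+z'=\hat z+\frac12$ and $\hat z+1=z''+\frac12$, where $\hat z$ is a new variable. These two imply the original. Conversely, the original implies $z''\geq1$, so that $\hat z\coloneqq z''-\frac12$ lies in $[\frac12,2]$.
\end{proof}

\subsection{Ladders}

A \emph{ladder} with base $t_0>0$ and $N$ rungs is given by the points $t_i\coloneqq t_{i-1}+4^i$ for $i=1,\dots,N$. \emph{Rung $i$} is the interval $[t_{i-1},t_i]$, and $m_i$ is its midpoint. Note that $t_N-t_0<4^{N+1}$. Under a utility index $u$, the \emph{height} of rung $i$ is
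\[
y_i\coloneqq\frac{u(t_i)-u(t_{i-1})}{u(t_1)-u(t_0)}.
\]
Since $u$ is strictly increasing and concave,
\begin{equation}\label{e:heights}
y_1=1\qquad\text{and}\qquad 0<y_{i+1}\leq4y_i\quad\text{for } i<N.
\end{equation}
Conversely, any numbers satisfying \eqref{e:heights} are the heights of a utility index: take slope $1$ on $[0,t_0]$, slope $4^{-i}y_i$ on rung $i$, and slope $4^{-N}y_N$ thereafter. I call this the \emph{standard index} with these heights.

Rungs other than the first may carry \emph{labels}, each a positive number or a symbol. The heights \emph{match} the labels if each rung labelled with a number has that height, and rungs labelled with the same symbol have equal heights.

A \emph{slope condition} is a triple $(t,t',\kappa)$ with $t<t'$. An index $u$ \emph{satisfies} it if $\kappa v\in\partial u(t')$ for some $v\in\partial u(t)$. The slope conditions of a labelled ladder are
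\begin{itemize}
\item $(t_{i-1},t_i,1)$, for each rung $i$;
\item $(m_1,m_j,4^{1-j}q)$, whenever rung $j$ carries the number $q$;
\item $(m_i,m_j,4^{i-j})$, whenever rung $j$ carries a symbol that first appears on rung $i<j$.
\end{itemize}

\begin{observation}\label{o:ladder}
A utility index satisfies all slope conditions of a labelled ladder if and only if it is affine on every rung and its heights match the labels.
\end{observation}

\begin{proof}
A concave function has a common supergradient at two points exactly when it is affine between them. If $u$ is affine on every rung, then $u'(m_i)$ exists and equals $4^{-i}y_i\,[u(t_1)-u(t_0)]$. The remaining conditions then read $y_j=q$ and $y_j=y_i$.
\end{proof}

\subsection{Revealing the priors}

Let $|S|=3$ and $R>0$. The eight \emph{calibrating observations} are
\begin{itemize}
\item the two \emph{outer} bundles $R(8\one\pm2\va)$, each at prices $\alpha$;
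\item the two bundles $R(8\one\pm\va)$, each at prices $\alpha$ and also at prices $\beta$;
\item the bundle $R(8\one+\ve)$ at prices $\alpha$, and the bundle $R(8\one-\ve)$ at prices $\beta$.
\end{itemize}
I call the last six observations \emph{inner}. The outer observations force risk neutrality over a range of wealth, and the inner ones then reveal $I_c$ on that range. Because $I_c$ commutes with translations, what they reveal also applies at higher wealth, where $u$ may be curved.

\begin{lemma}\label{l:calibration}
\begin{enumerate}
\item Any two-prior model whose index is affine on $[2R,14R]$ rationalises the calibrating observations.
\item If a variational model $(c,u)$ rationalises them, then for every bundle $x\in[14R,15R]^3$, each prior active at $u(x)$ is $J$-active at $u(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) In each observation, the price vector is a $J$-active prior, because $\ve\cdot\one=\ve\cdot\va=0<\ve\cdot\ve$. So \eqref{e:foc} holds with $\pi=p$ and with $\lambda$ and every $v_s$ equal to the slope of $u$ on $[2R,14R]$.

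(2) Let $x$ and $x'$ be the outer bundles, and take $\pi$, $\lambda$ and $v$ satisfying \eqref{e:foc} at $x$. Put $g_s\coloneqq v_s(x'_s-x_s)-[u(x'_s)-u(x_s)]\geq0$. As $\pi$ is active at $u(x)$,
\begin{equation}\label{e:gap}
U(x')-U(x)\leq\pi\cdot[u(x')-u(x)]=\lambda p\cdot(x'-x)-\sum_s\pi_sg_s .
\end{equation}
Here $p=\alpha$ and $\alpha\cdot(x'-x)=0$. The two bundles are thus optimal in the same budget, so $U(x')=U(x)$. Since $\pi$ is strictly positive, $g_3=0$. The third coordinates of the outer bundles are $2R$ and $14R$, so $u$ is affine on $[2R,14R]$. Normalise the model so that $u(t)=t-8R$ there.

At each inner observation, \eqref{e:foc} now says that the price vector is an active prior. Hence $\alpha$ and $\beta$ are both active at $\pm R\va$, $\alpha$ is active at $R\ve$, and $\beta$ is active at $-R\ve$. Since $\alpha\cdot\va=\beta\cdot\va$, we have $c(\alpha)=c(\beta)\eqqcolon C$. Therefore $I_c\leq C+J$ everywhere, with equality at the four points $\pm R\va$ and $\pm R\ve$.

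The function $J$ is linear on the triangle with vertices $R\va,-R\va,R\ve$, and also on the triangle with vertices $R\va,-R\va,-R\ve$. As $I_c$ is concave, $I_c=C+J$ on both triangles. Translating along $\one$, we obtain $I_c=C+J$ on
\[
O\coloneqq\{\xi\va+\eta\ve+t\one:\ |\xi|+|\eta|<R,\ t\in\R\}.
\]
This set is open, since $\va,\ve,\one$ form a basis of $\R^3$.

Finally, let $x\in[14R,15R]^3$, and write $f\coloneqq u(x)=\xi\va+\eta\ve+t\one$. The slope of $u$ above $14R$ is at most one, so $\osc f\leq R$. Thus $4|\xi|=|f_3-f_1|\leq R$ and $6|\eta|=|\ve\cdot f|\leq2R$, and so $f\in O$. A prior active at $f$ is a supergradient of $I_c$ at $f$. Since the concave functions $I_c$ and $C+J$ agree near $f$, it is also a supergradient of $J$ there.
\end{proof}

\subsection{The encoding}\label{s:encoding}

Fix an inversion system $\Phi$, and introduce a symbol $Y_z$ for each variable $z$. A rung labelled $Y_z$ is meant to have height $(1+z)/2$. Build a ladder from an unlabelled first rung followed by these blocks of consecutive rungs, with the variables' blocks coming first:
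\[
\begin{array}{ll}
\text{for each variable } z: & (\tfrac38,\ Y_z,\ 3);\\[3pt]
\text{for each equation } z+z'=z''+z''': & (\underline1,\ Y_z,\ Y_{z'},\ \underline1,\ Y_{z''},\ Y_{z'''},\ \underline1);\\[3pt]
\text{for each equation } zz'=1: & (\underline1,\ \ast,\ \underline{Y_z},\ 1,\ \underline{Y_{z'}}).
\end{array}
\]
The entries are labels, and $\ast$ marks an unlabelled rung. For each equation $z=q$, give the middle rung of $z$'s block the further label $(1+q)/2$. With $N$ the number of rungs, set $R\coloneqq4^{N+1}$ and $t_0\coloneqq14R$, so that the ladder lies in $[14R,15R]$.

For $|S|=3$, the dataset $D(\Phi)$ consists of
\begin{itemize}
\item the calibrating observations;
\item for each slope condition $(t,t',\kappa)$ of the ladder, a \emph{slope observation}: the bundle $(t',t,t)$ at prices $(\kappa\alpha_1,\alpha_2,\alpha_3)$;
\item for each block with underlined rungs $i<j<l$, a \emph{tie observation}: the bundle $(m_i,m_j,m_l)$ at prices $(6\cdot4^{-i},\,3\cdot4^{-j},\,4^{-l})$.
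\end{itemize}
For $|S|>3$, repeat each third quantity in states $3,\dots,|S|$, and divide each third price equally among those states.

\begin{proposition}\label{p:encoding}
For $|S|\geq3$ and any inversion system $\Phi$, the following are equivalent:
\begin{enumerate}
\item $\Phi$ has a solution.
\item A two-prior model rationalises $D(\Phi)$.
\item A variational model rationalises $D(\Phi)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $|S|=3$ for now. I begin with two facts about when an observation satisfies \eqref{e:foc} with a $J$-active prior.

First, at a slope observation we have $\ve\cdot u(x)=u(t')-u(t)>0$, so only $\alpha$ is $J$-active. With $\pi=\alpha$, \eqref{e:foc} reads $v_1=\kappa\lambda$ and $v_2=v_3=\lambda$. This can hold if and only if $u$ satisfies the slope condition $(t,t',\kappa)$.

Secondly, suppose that $u$ is affine on every rung. At a tie observation, \eqref{e:foc} then holds for exactly one prior, namely
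\begin{equation}\label{e:tieprior}
\pi\propto(6/y_i,\ 3/y_j,\ 1/y_l).
\end{equation}
Moreover, $\ve\cdot u(x)=[u(m_l)-u(m_j)]-[u(m_j)-u(m_i)]$, so
\begin{equation}\label{e:tielevel}
\frac{\ve\cdot u(x)}{u(t_1)-u(t_0)}=\frac{y_l-y_i}2+\sum_{j<h<l}y_h-\sum_{i<h<j}y_h .
\end{equation}

\emph{(3) implies (1).} Let $(c,u)$ rationalise $D(\Phi)$. By Lemmata~\ref{l:foc} and~\ref{l:calibration}, every slope and tie observation satisfies \eqref{e:foc} with a $J$-active prior. By the first fact and Observation~\ref{o:ladder}, $u$ is affine on every rung and its heights match the labels. Write $Y_z$ also for the common height of the rungs with that label, and give $z$ the value $2Y_z-1$. The constant equations hold. Applying \eqref{e:heights} to the block $(\frac38,Y_z,3)$ gives $\frac34\leq Y_z\leq\frac32$, so $z\in[\frac12,2]$.

In the block of a sum equation, $y_i=y_j=y_l=1$, so \eqref{e:tieprior} is the midpoint of $[\alpha,\beta]$. That prior is $J$-active only if $\ve\cdot u(x)=0$. By \eqref{e:tielevel}, $Y_z+Y_{z'}=Y_{z''}+Y_{z'''}$, which is the sum equation.

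In the block of an inversion equation, \eqref{e:tieprior} is proportional to $(6,3/Y_z,1/Y_{z'})$. Therefore
\begin{equation}\label{e:recip}
\va\cdot\pi=0\iff\frac1{Y_z}+\frac1{Y_{z'}}=2\iff(2Y_z-1)(2Y_{z'}-1)=1 .
\end{equation}
Since $\pi\in[\alpha,\beta]$, we have $\va\cdot\pi=0$, and hence $zz'=1$.

\emph{(1) implies (2).} Given a solution, put $Y_z\coloneqq(1+z)/2\in[\frac34,\frac32]$. Give each labelled rung the height on its label, and give the starred rung in the block for $zz'=1$ the height $(1+Y_{z'})/2$. The inequalities \eqref{e:heights} hold within each variable's block. In every other pair of consecutive heights, the first is at least $\frac34$ and the second is at most $\frac32$, so they hold there too. Let $u$ be the standard index with these heights.

The two-prior model with index $u$ rationalises the calibrating observations by Lemma~\ref{l:calibration}, and the slope observations by the first fact and Observation~\ref{o:ladder}. At each tie observation, \eqref{e:tielevel} is zero: for a sum block because the equation holds, and for an inversion block by the choice of the starred height. All of $[\alpha,\beta]$ is therefore $J$-active, and it remains to check that \eqref{e:tieprior} belongs to this segment. For a sum block, it is the midpoint. For an inversion block, $\va\cdot\pi=0$ by \eqref{e:recip}, and $\pi_2/\pi_1=1/(2Y_z)\in[\frac13,\frac23]$, so \eqref{e:segment} applies.

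That (2) implies (3) is immediate.

Now let $|S|>3$. A three-state two-prior rationalisation gives one with $|S|$ states, since \eqref{e:foc} is preserved when $\pi_3$ and $p_3$ are divided in the same way. In the other direction, let $(c,u)$ rationalise the $|S|$-state dataset. On bundles that are constant across states $3,\dots,|S|$, it agrees with the three-state variational model $(c',u)$, where $c'(\rho)\coloneqq\min\{c(\pi):\pi_1=\rho_1,\ \pi_2=\rho_2\}$. So $(c',u)$ rationalises the three-state dataset.
\end{proof}

\section{Limits to testing}\label{s:limits}

\subsection{Algorithms}

\begin{proposition}\label{p:complete}
Fix $|S|\geq3$. Testing any theory that contains the two-prior models is $\ER$-hard. Testing the two-prior, full-support maxmin, maxmin or variational theory is $\ER$-complete.
\end{proposition}

Thus the maxmin model has no polynomial-time test unless $\mathrm P=\mathrm{NP}$. Unless $\mathrm{NP}=\mathrm{coNP}$, it has no characterisation whose violations always admit short and efficiently checkable witnesses, such as revealed-preference cycles. Unless $\mathrm{NP}=\ER$, its test cannot even be converted in polynomial time into a mixed-integer linear program.

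\begin{proof}
The number of rungs and the number of observations in $D(\Phi)$ are linear in the number of variables and equations of $\Phi$. Each price and quantity needs $O(N)$ bits beyond those of the constants in $\Phi$. So $D(\Phi)$ is computable in polynomial time, and hardness follows from Lemma~\ref{l:inv} and Proposition~\ref{p:encoding}. Membership follows from Lemma~\ref{l:afriat}.
\end{proof}

\subsection{Axioms}

For a given number of observations, quantifier elimination turns Lemma~\ref{l:afriat} into polynomial conditions on the data alone, as in Brown and Matzkin (1996). The next result says that any polynomial at all can be needed.

\begin{proposition}\label{p:universal}
Fix $|S|\geq3$, and let $F$ be a polynomial in $n$ variables with integer coefficients. There are a dataset, $n$ of its price entries, and a $\delta\in(0,1)$ with the following property. For any $w\in[-1,1]^n$, multiply the $j$th of these entries by $1+\delta w_j$, for each $j$. The resulting dataset is rationalised by a two-prior model if $F(w)\geq0$, and by no variational model if $F(w)<0$.
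\end{proposition}

The proof builds multiplication from inversion and keeps all variables in a small range, devices that I take from Abrahamsen, Adamaszek and Miltzow (2022) and Abrahamsen and Miltzow (2019).

\begin{proof}
Say that a variable with value $1+\zeta$ \emph{stores} $\zeta$. The equation $z+z'=z''+1$ makes $z''$ store the sum of the numbers stored by $z$ and $z'$. This gives addition, subtraction and halving. If $z$ stores $\zeta$, then the equations
\[
z+z_1=1+1,\quad zz_2=1,\quad z_1z_3=1,\quad z_4+z_4=z_2+z_3,\quad z_4z_5=1,\quad z_5+z_6=1+1
\]
force $z_1=1-\zeta$, $z_4=1/(1-\zeta^2)$ and $z_6=1+\zeta^2$. This gives squaring, and hence multiplication, since $2\zeta\zeta'=(\zeta+\zeta')^2-\zeta^2-\zeta'^2$. So any integer polynomial without constant term can be evaluated by a list of equations. Each auxiliary variable is determined by the stored inputs, and tends to $1$ as they tend to $0$.

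Let $d\geq\max\{1,\deg F\}$, and let $G(\zeta_0,\dots,\zeta_n)\coloneqq\zeta_0^dF(\zeta_1/\zeta_0,\dots,\zeta_n/\zeta_0)$. This is an integer polynomial without constant term. Take variables storing $\zeta_0,\dots,\zeta_n$ and $\xi$, together with equations expressing $G(\zeta_0,\dots,\zeta_n)-\xi^2=0$. For a rational $\delta\in(0,\frac14]$, form $\Phi_w$ by adding constant equations that set $\zeta_0=2\delta$ and $\zeta_j=2\delta w_j$ for $j\geq1$.

Any solution of $\Phi_w$ has $(2\delta)^dF(w)=\xi^2$, so $F(w)\geq0$. Conversely, if $F(w)\geq0$, take $\xi\coloneqq\sqrt{(2\delta)^dF(w)}$. As $\delta\to0$, the stored inputs tend to zero uniformly in $w$. For one sufficiently small $\delta$, all variables therefore lie in $[\frac12,2]$ for every such $w$, and $\Phi_w$ has a solution.

In $D(\Phi_w)$, the number $w_j$ enters only through the label $1+\delta w_j$. This label appears only as a factor in the first price of one slope observation. Proposition~\ref{p:encoding} completes the proof.
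\end{proof}

The axioms of Echenique and Saito (2015) and, for the two-state maxmin model, of Chambers, Echenique and Saito (2016) require that
\[
\prod_i p^{k_i}_{s_i}\Big/p^{k'_i}_{s'_i}\leq1
\]
for every sequence of indices in a family determined by the observed bundles. For fixed bundles, any axiom of this form defines a convex set of log-prices.

\begin{corollary}\label{c:noaxiom}
Fix $|S|\geq3$ and a theory that contains the two-prior models. There are bundles $x^1,\dots,x^K$ such that the set of price lists $(p^1,\dots,p^K)$ at which they are rationalised by the theory is not a countable union of convex sets. Nor is the corresponding set of log-prices.
\end{corollary}

So no such axiom characterises the maxmin model with three states. It does not help to let the analyst first choose among countably many cases (for example, by guessing which observations share a prior), nor to allow auxiliary unknowns that enter linearly.

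\begin{proof}
Apply Proposition~\ref{p:universal} to $F(w_1,w_2)\coloneqq-(w_2-w_1^2)^2$. As $w$ ranges over $[-1,1]^2$, the price lists form a rectangle, which is convex both in prices and in log-prices. The rationalisable ones form the arc $w_2=w_1^2$. If the claim failed, then this uncountable arc would be a countable union of convex sets, and so would contain a non-degenerate segment. In prices, it is a parabola, which contains none. A segment in log-prices would give $1+\delta w_1^2=C(1+\delta w_1)^\gamma$ on an interval, for some $C>0$ and $\gamma$, and hence on $(-1,1)$ by analyticity. Differentiating at zero gives $\gamma=0$, which is impossible since the left side is not constant.
\end{proof}

\subsection{Mismeasured prices}

The encoding uses exact equalities, so one might suspect that hardness disappears once errors are allowed. In the spirit of Echenique, Imai and Saito (2023), define an \emph{$\eps$-perturbation} of a dataset to be a dataset with the same bundles in which each price has been multiplied by its own factor in $[1/(1+\eps),1+\eps]$.

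\begin{proposition}\label{p:noise}
Let $|S|=3$. There is a constant $\eps>0$ such that it is NP-hard to distinguish between
\begin{itemize}
\item datasets that are rationalised by a two-prior model, and
\item datasets of which no $\eps$-perturbation is rationalised by any maxmin model.
\end{itemize}
\end{proposition}

The constant does not depend on the number of observations. Consequently the smallest perturbation needed to fit the model, a natural measure of fit, is NP-hard to estimate to within $\eps/3$, or to within any multiplicative factor. The proof is in appendix~\ref{a:noise}.

\begin{remark}
These are worst-case results. In the hard datasets, quantities and price ratios grow exponentially with the number of observations, though they have polynomially many digits. Tractable tests remain possible for restricted designs and for subclasses such as Choquet expected utility.
\end{remark}

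\section{Variational preferences with two states}\label{s:two}

For the maxmin model, three states are needed in Corollary~\ref{c:noaxiom}, since a product axiom exists for two. The variational model has no such tractable case.

\begin{proposition}\label{p:two}
With $|S|=2$, testing the variational theory is $\ER$-complete.
\end{proposition}

Fix a utility index $u$. Given an observation with $x$ strictly positive, and supergradients $v_s\in\partial u(x_s)$, define its \emph{spread} $\sigma\coloneqq u(x_1)-u(x_2)$ and its \emph{odds} $r\coloneqq p_1v_2/(p_2v_1)$. The prior satisfying \eqref{e:foc} is the one with $\pi_1/\pi_2=r$.

\begin{observation}\label{o:two}
Let all bundles in a two-state dataset be strictly positive. There is a cost $c$ such that $(c,u)$ rationalises the dataset if and only if supergradients can be chosen so that $\sigma^k<\sigma^l$ implies $r^k\geq r^l$.
\end{observation}

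\begin{proof}
If $\pi^k$ and $\pi^l$ are active at $u(x^k)$ and $u(x^l)$, then adding the two optimality inequalities gives $(\pi^k_1-\pi^l_1)(\sigma^k-\sigma^l)\leq0$. With Lemma~\ref{l:foc}, this proves necessity. For sufficiency, let $\pi^k$ be the prior with odds $r^k$, and let $\phi$ be an indefinite integral of the decreasing function $\sigma\mapsto\max(\{0\}\cup\{\pi^k_1:\sigma^k\geq\sigma\})$. Then $\phi$ is concave, and $\pi^k_1$ is a supergradient of it at $\sigma^k$. So the numbers $c^k\coloneqq\phi(\sigma^k)-\pi^k_1\sigma^k$ satisfy \eqref{e:a2}. Under the cost built from them in the proof of Lemma~\ref{l:afriat}, each $\pi^k$ is active at $u(x^k)$, and Lemma~\ref{l:foc} applies.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:two}]
Membership follows from Lemma~\ref{l:afriat}. For hardness, I encode an inversion system in a new ladder, using the variables themselves as symbols. After the first rung, place a block $(\frac12,z,2)$ for each variable $z$. For each equation $z=q$, give that block's middle rung the further label $q$.

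To \emph{observe at level $\theta$} a block running from rung $i$ to rung $j$ means to include the bundle $(m_j,m_i)$ at prices $(4^{-j}\theta,4^{-i})$. Number the sum and inversion equations $n=1,2,\dots$, put $\theta_n\coloneqq4^{-n}$, and write $1^L$ for $L$ rungs labelled $1$.
\begin{itemize}
\item If equation $n$ is $z+z'=z''+z'''$, add the blocks $(1,z,z',1^{6n},1)$ and $(1,z'',z''',1^{6n},1)$. Observe the first at levels $2\theta_n$ and $\theta_n/2$, and the second at level $\theta_n$.
\item If equation $n$ is $zz'=1$, add the blocks $(z,1^{6n},1)$, $(1,1^{6n+2},z')$ and $(z,1^{6n+4},1)$. Observe each at level $\theta_n$.
\end{itemize}
With $N$ rungs in all, let $R\coloneqq4^{N+1}$ and $t_0\coloneqq3R$. For each slope condition $(t,t',\kappa)$, include the bundle $(t,t')$ at prices $(1,\kappa)$. Finally, include two \emph{anchor} bundles, $(R,3R)$ and $(2R+1,2R-1)$, each at prices $(1,1)$. The construction takes polynomial time.

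Suppose that $u$ is affine on every rung, with heights that match the labels. By \eqref{e:heights}, the height of each symbol $z$ lies in $[\frac12,2]$; take this as the value of $z$. A block observed at level $\theta$ has odds $\theta y_i/y_j$ and, in units of $u(t_1)-u(t_0)$, spread $\frac12(y_i+y_j)+\sum_{i<h<j}y_h$. I claim that the three observations of equation $n$ satisfy the condition in Observation~\ref{o:two} among themselves exactly when the equation holds.
\begin{itemize}
\item For a sum equation, the odds $2\theta_n$ and $\theta_n/2$ occur at spread $6n+1+z+z'$, and the odds $\theta_n$ at spread $6n+1+z''+z'''$. The condition holds exactly when these spreads are equal.
\item For an inversion equation, the spreads are $6n+\frac{1+z}2<6n+2+\frac{1+z'}2<6n+4+\frac{1+z}2$. The condition reads $\theta_nz\geq\theta_n/z'\geq\theta_nz$, which holds exactly when $zz'=1$.
\end{itemize}

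Now let $(c,u)$ rationalise the dataset, and choose supergradients satisfying \eqref{e:foc} with active priors. As in the proof of Observation~\ref{o:two}, they satisfy its condition. The anchors are optimal in the same budget, so \eqref{e:gap}, applied from either one, gives $g_1=g_2=0$. Hence $u$ is affine on $[R,2R+1]$ and on $[2R-1,3R]$, and so on $[R,3R]$, and the supergradients chosen at the anchors equal its slope there. Normalise this slope to one. The anchors then have odds $1$ and spreads $-2R$ and $2$. The observation for each slope condition has spread in $(-R,0)$, so its odds $v_2/(\kappa v_1)$ must also be $1$. Thus $u$ satisfies every slope condition. By Observation~\ref{o:ladder} and the claim, the system has a solution.

Conversely, a solution gives every rung a height in $[\frac12,2]$, so \eqref{e:heights} holds. Take the standard index, for which $u(t_1)-u(t_0)=1$. With suitable supergradients, the anchors and the observations for slope conditions have odds $1$, and their spreads are at most $2$. The observations of equation $n$ have spreads in $(6n,6n+6)$ and odds in $[\theta_n/2,2\theta_n]$. Since $2\theta_1<1$ and $2\theta_{n+1}=\theta_n/2$, the condition in Observation~\ref{o:two} holds across these groups. By the claim, it holds within them. So the dataset is rationalised, and Lemma~\ref{l:inv} gives hardness.
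\end{proof}

\appendix
\section{Proof of Proposition~\ref{p:noise}}\label{a:noise}

The following problem is NP-complete (Schaefer, 1978): given a family of three-element sets, decide whether some set meets each of them in exactly one element. Given an instance, form an inversion system $\Phi$ as follows. For each element, take variables $z$ and $\bar z$, with
\[
z\bar z=1\qquad\text{and}\qquad z+\bar z=\tfrac12+2 .
\]
These say that $\{z,\bar z\}=\{\frac12,2\}$. For each triple $\{z,z',z''\}$, add $z+z'=\bar z''+\frac12$, which then says that $z+z'+z''=3$, that is, that exactly one of the three equals $2$. If the instance is solvable, then so is $\Phi$, and a two-prior model rationalises $D(\Phi)$ by Proposition~\ref{p:encoding}.

For the converse, let a maxmin model with prior set $P$ and index $u$ rationalise an $\eps$-perturbation of $D(\Phi)$. I show that the instance is solvable if $\eps$ is below an absolute constant. All constants in $O(\cdot)$ are absolute, and $A\approx B$ means that $A/B=1+O(\eps)$. At each observation, $\pi$, $\lambda$ and $v$ are as in \eqref{e:foc}, for the perturbed prices.

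\paragraph{Step 1: $u$ is nearly affine on $[5R,11R]$.}
Name the outer bundles $x$ and $x'$ so that $U(x')\geq U(x)$, and let $p$ be the perturbed prices at $x$. As $\alpha\cdot(x'-x)=0$, inequality \eqref{e:gap} gives $\pi_3g_3\leq\lambda p\cdot(x'-x)=O(\eps)\lambda R$. Since $\pi_3=\lambda p_3/v_3$ and $p_3\approx\frac1{20}$, we obtain $g_3=O(\eps)Rv_3$. Now
\[
g_3=\int_{2R}^{14R}|u'(t)-v_3|\,\mathrm dt ,
\]
and the integrand increases as $t$ moves from $x_3$ towards $x'_3$. Each $t\in[5R,11R]$ is at distance at least $3R$ from $x'_3$. So any $v\in\partial u(t)$ has $3R\,|v-v_3|\leq g_3$, and thus $v\approx v_3$.

\paragraph{Step 2: $P$ is close to $[\alpha,\beta]$.}
Normalise $u$ so that the number $v_3$ of step~1 is one and $u(8R)=0$. The inner bundles lie in $[5R,11R]^3$. So their utility vectors are $R(\pm\va+O(\eps))$ and $R(\pm\ve+O(\eps))$, and by \eqref{e:foc}, their priors are within $O(\eps)$ of their unperturbed prices. In particular, $P$ contains priors $\alpha'=\alpha+O(\eps)$ and $\beta'=\beta+O(\eps)$. Since the priors at the inner observations are minimisers over $P$, every $\pi\in P$ satisfies
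\[
\pi\cdot\va=O(\eps)\qquad\text{and}\qquad\alpha\cdot\ve-O(\eps)\leq\pi\cdot\ve\leq\beta\cdot\ve+O(\eps).
\]
As $\pi\cdot\one=1$ and $\va,\ve,\one$ form a basis, it follows that $\pi=\alpha+\theta(\beta-\alpha)+O(\eps)$ for some $\theta\in[0,1]$.

If this $\pi$ is active at $f$, then $(\pi-\alpha')\cdot f\leq0$ and $(\pi-\beta')\cdot f\leq0$. The error vectors have coordinates summing to zero, and $\beta-\alpha=\ve/10$. Hence
\begin{equation}\label{e:near}
\theta\,\ve\cdot f\leq O(\eps)\osc f\qquad\text{and}\qquad-(1-\theta)\,\ve\cdot f\leq O(\eps)\osc f .
\end{equation}

\paragraph{Step 3: the heights nearly match the labels.}
Renormalise $u$ so that $u(t_1)-u(t_0)=1$; this does not affect \eqref{e:near}. At a slope observation, $f\coloneqq u(x)$ has $\ve\cdot f=\osc f>0$. So $\theta=O(\eps)$ by \eqref{e:near}, and $\pi=\alpha+O(\eps)$. By \eqref{e:foc}, there are $v\in\partial u(t)$ and $v'\in\partial u(t')$ with $v'\approx\kappa v$.

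For the condition $(t_{i-1},t_i,1)$, all supergradients in the interior of rung $i$ lie between $v'$ and $v$, as does the average slope $4^{-i}y_i$. These supergradients are therefore $\approx4^{-i}y_i$, and $u$ rises by $\approx y_i/2$ on each half of the rung.

Let $Y_z$ be the height of the middle rung of $z$'s block. The remaining slope conditions show that a rung labelled with a number $q$ has height $\approx q$, and that a rung labelled $Y_z$ has height $\approx Y_z$. Errors do not accumulate, because each rung is compared directly with rung $1$ or with the first rung carrying its symbol. By \eqref{e:heights}, $\frac34-O(\eps)\leq Y_z\leq\frac32+O(\eps)$.

\paragraph{Step 4: the equations nearly hold.}
Give each variable $z$ the value $2Y_z-1$. The constant equations hold up to $O(\eps)$ by step~3. At a tie observation, \eqref{e:foc} and step~3 put $\pi$ within $O(\eps)$ of the prior \eqref{e:tieprior}.

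In an inversion block, $\pi\cdot\va=O(\eps)$ by step~2. Hence $1/Y_z+1/Y_{z'}=2+O(\eps)$, and so $zz'=1+O(\eps)$.

In a sum block, $\pi$ is within $O(\eps)$ of the midpoint of $[\alpha,\beta]$, so $\theta=\frac12+O(\eps)$. The block has seven rungs of bounded height, so $f\coloneqq u(x)$ has $\osc f=O(1)$, and \eqref{e:near} gives $\ve\cdot f=O(\eps)$. By step~3,
\[
\ve\cdot f=Y_{z''}+Y_{z'''}-Y_z-Y_{z'}+O(\eps).
\]
So the sum equation holds up to $O(\eps)$.

\paragraph{Step 5: rounding.}
For each element, $z\bar z=1+O(\eps)$ and $z+\bar z=\frac52+O(\eps)$. Thus $(z-\frac12)(z-2)=O(\eps)$, and $z$ is within $O(\eps)$ of $\frac12$ or of $2$. Round it to that value. For each triple, the rounded values sum to $3+O(\eps)$, and the only possible sums are $\frac32$, $3$, $\frac92$ and $6$. For $\eps$ below an absolute constant, the sum is therefore $3$. So the set of elements rounded to $2$ meets every triple exactly once. \qed

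\section*{References}
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=1pt}\small
\item Abrahamsen, M., Adamaszek, A., \& Miltzow, T. (2022). The art gallery problem is $\exists\mathbb R$-complete. \emph{Journal of the ACM}, 69(1), article 4.
\item Abrahamsen, M., \& Miltzow, T. (2019). Dynamic toolbox for ETRINV. arXiv:1912.08674.
\item Afriat, S. N. (1967). The construction of utility functions from expenditure data. \emph{International Economic Review}, 8(1), 67--77.
\item Brown, D. J., \& Matzkin, R. L. (1996). Testable restrictions on the equilibrium manifold. \emph{Econometrica}, 64(6), 1249--1262.
\item Chambers, C. P., Echenique, F., \& Saito, K. (2016). Testing theories of financial decision making. \emph{Proceedings of the National Academy of Sciences}, 113(15), 4003--4008.
\item Cherchye, L., Demuynck, T., De Rock, B., \& Hjertstrand, P. (2015). Revealed preference tests for weak separability: An integer programming approach. \emph{Journal of Econometrics}, 186(1), 129--141.
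\item Dembo, A., Kariv, S., Polisson, M., \& Quah, J. K.-H. (2026). Ever since Ellsberg. arXiv:2607.09355.
\item Demuynck, T., \& Staner, C. (2024). A revealed preference test for Choquet and max-min expected utility with ambiguity aversion. \emph{American Economic Journal: Microeconomics}, 16(4), 291--328.
\item Echenique, F. (2014). Testing for separability is hard. arXiv:1401.4499.
\item Echenique, F. (2020). New developments in revealed preference theory: Decisions under risk, uncertainty, and intertemporal choice. \emph{Annual Review of Economics}, 12, 299--316. Cited from arXiv:1908.07561.
\item Echenique, F., Imai, T., \& Saito, K. (2023). Approximate expected utility rationalization. \emph{Journal of the European Economic Association}, 21(5), 1821--1864.
\item Echenique, F., \& Saito, K. (2015). Savage in the market. \emph{Econometrica}, 83(4), 1467--1495.
\item Egozcue, M. (2026). Revealed preference and probabilistic sophistication on general state spaces: A cumulative dominance approach. arXiv:2612.26473.
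\item Gilboa, I., \& Schmeidler, D. (1989). Maxmin expected utility with non-unique prior. \emph{Journal of Mathematical Economics}, 18(2), 141--153.
\item Green, R. C., \& Srivastava, S. (1986). Expected utility maximization and demand behavior. \emph{Journal of Economic Theory}, 38(2), 313--323.
\item Kubler, F., Selden, L., \& Wei, X. (2014). Asset demand based tests of expected utility maximization. \emph{American Economic Review}, 104(11), 3459--3480.
\item Maccheroni, F., Marinacci, M., \& Rustichini, A. (2006). Ambiguity aversion, robustness, and the variational representation of preferences. \emph{Econometrica}, 74(6), 1447--1498.
\item Miltzow, T., \& Schmiermann, R. F. (2024). On classifying continuous constraint satisfaction problems. \emph{TheoretiCS}, 3, article 10.
\item Mn\"ev, N. E. (1988). The universality theorems on the classification problem of configuration varieties and convex polytopes varieties. In \emph{Topology and Geometry: Rohlin Seminar} (Lecture Notes in Mathematics 1346, pp.~527--543). Springer.
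\item Polisson, M., Quah, J. K.-H., \& Renou, L. (2020). Revealed preferences over risk and uncertainty. \emph{American Economic Review}, 110(6), 1782--1820.
\item Schaefer, T. J. (1978). The complexity of satisfiability problems. In \emph{Proceedings of the 10th ACM Symposium on Theory of Computing} (pp.~216--226).
\item Sion, M. (1958). On general minimax theorems. \emph{Pacific Journal of Mathematics}, 8(1), 171--176.
\item Varian, H. R. (1983). Nonparametric tests of models of investor behavior. \emph{Journal of Financial and Quantitative Analysis}, 18(3), 269--278.
\end{list}

\end{document}
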